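\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\expn}{\operatorname{e}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{kor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{remark}{Remark}

\title{A circle criterion and balanced truncation for linear systems with coloured
multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partial differential equations with random coefficients lead, after discretisation in
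space, to large linear systems with multiplicative noise. If the noise is white, their
stability and gain are governed by Lyapunov inequalities, and balanced truncation (BT)
comes with an a priori error bound. If it is coloured, the moment equations are not
closed and this theory does not apply. We prove a bounded real lemma for coloured
Gaussian noise. It is a linear matrix inequality in which the noise enters only through
a disc containing the Nyquist plot of its one-sided covariance. For stationary scalar
noise it gives the optimal dimension-free mean square growth constant, which we
determine explicitly. BT based on the resulting Gramians preserves stability, and its
error is at most twice the sum of the truncated singular values, in every moment of
order $p\geq 2$. This includes fractional Brownian motion with Hurst index
$H\in[1/2,1)$. For $H<1/2$ we show that the bound fails.
\end{abstract}
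\textbf{Keywords:} Model order reduction, balanced truncation, coloured noise,
fractional Brownian motion, moment stability, error bound.

\noindent\textbf{MSC classification:} 93A15, 93B11, 93E15, 60H10, 60G22.

\section{Introduction}

Simulating a large system with random coefficients is expensive, because many sample
paths are needed. Model order reduction (MOR) replaces such a system by a reduced order
model (ROM) with few states. Among the available methods, balanced truncation (BT)
\cite{moore} stands out for its guarantees. For deterministic linear systems it
preserves stability, and its error is at most twice the sum of the truncated Hankel
singular values (HSVs) \cite{enns,glover}.\medskip

Both guarantees extend to It\^o equations with multiplicative white noise. There one has
a stochastic bounded real lemma \cite{hinrichsen}, and the so-called type II Gramians
lead to the classical error bound \cite{dammbenner,bdc}. The bound also holds for
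bilinear systems if the time-varying coefficient is bounded \cite{redmann}.\medskip

Much less is known when the noise is correlated in time. Already the question of a
moment stability criterion goes back to the 1970s \cite{martin,willems,blankenship}. The
obstacle is that the second moments do not satisfy a closed equation, see the discussion
in \cite{bamieh}. Available results treat special classes of systems, use expansions for
small noise \cite{blass}, or describe the growth rate as the principal eigenvalue of a
differential operator \cite{ako}. Pathwise Lyapunov estimates in the spirit of
\cite{infante} depend on the size of the sample paths and become void as the correlation
time tends to zero. For fractional Brownian motion (fBm), pathwise stability under small
noise is proved in \cite{duc,duchongcong}.

The closest works on MOR are \cite{jamshidi} and \cite{riedel}. In \cite{jamshidi},
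Gramians for fBm with $H\in[1/2,1)$ are introduced. For $H>1/2$ they have no known link
to algebraic equations and are estimated by sampling. The error analysis there concerns
$H=1/2$, and it shows that plain projection can destroy stability. In \cite{riedel},
exactly redundant states are removed from rough differential equations, and further
truncation is studied numerically. To our knowledge, it has remained open whether there
are algebraic Gramians whose singular values bound the truncation error under coloured
or fractional Gaussian noise.\medskip

In this paper we construct such Gramians. They solve linear matrix inequalities (LMIs)
and are defined in Section \ref{sec:setting}. In Section \ref{sec:energy} we prove the
underlying bounded real lemma (Theorem \ref{thm:circle}). It needs neither a Markov
property nor a commutation relation, and it is uniform in the correlation time. We also
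show that it is optimal in the worst case over all systems (Theorem \ref{thm:optimal}).
Section \ref{sec:bt} describes the truncation. The error bound (Theorem
\ref{thm:error}) is proved in Section \ref{sec:error}, together with its specialisation
to fBm and a counterexample for $H<1/2$.

\section{Setting and Gramians}\label{sec:setting}

We study the system
\begin{align}\label{sys}
dx(t)=[Ax(t)+Bu(t)]\,dt+\sum_{i=1}^q N_ix(t)\circ dW_i(t),\quad x(0)=x_0,\qquad
y(t)=Cx(t),
\end{align}
on $[0,T]$, where $A,N_i\in\R^{n\times n}$, $B\in\R^{n\times m}$ and
$C\in\R^{d\times n}$. The initial state $x_0$ and the control
$u\in L^2_T:=L^2(0,T)$ are deterministic. The driver $W$ is a centred Gaussian process.
The symbol $\circ$ indicates that the equation is an ordinary, Young or Stratonovich
equation, depending on the regularity of $W$. We write $\|\cdot\|$ for the Euclidean
norm and for operator norms. For $p\geq2$ we set
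\begin{align*}
\|y(t)\|_p:=\big(\E\|y(t)\|^p\big)^{1/p},\qquad
\|y\|_{p,T}^2:=\int_0^T\|y(t)\|_p^2\,dt .
\end{align*}

\paragraph{Gramians for white noise}
If (\ref{sys}) is replaced by an It\^o equation with a standard Wiener process, the
Gramians of \cite{dammbenner,bdc} are positive definite solutions of
\begin{align*}
A^TQ+QA+\sum_{i=1}^qN_i^TQN_i&\leq-C^TC,\\
A^TP^{-1}+P^{-1}A+\sum_{i=1}^qN_i^TP^{-1}N_i&\leq-P^{-1}BB^TP^{-1}.
\end{align*}
Their use relies on the independence of $x(t)$ from the future of the noise. For a
coloured noise $\xi=\dot W$, the derivative of $\E[x^TQx]$ contains the terms
$\E[\xi_i\,x^TQN_ix]$, which are not determined by the covariance of $x$.

\paragraph{Classes of coloured noise}
A \emph{regular noise} is a centred Gaussian process $\xi$ in $\R^q$ with continuous
paths. It drives (\ref{sys}) through $dW=\xi\,dt$. Its covariance
$R(t,s)=\E[\xi(t)\xi(s)^T]$ is continuous, and we define the \emph{causal covariance
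operator} on $L^2_T$ by
\begin{align*}
(Zv)(t):=\int_0^tR(t,s)v(s)\,ds .
\end{align*}

\begin{defn}
Let $c\in\R$ and $\rho\geq|c|$. A driver $W$ belongs to the class $\cG_T(c,\rho)$ if
there are regular noises $\xi^j$ with the following two properties.
\begin{itemize}
\item[(i)] Their causal covariance operators satisfy
$\limsup_{j\to\infty}\|Z^j-cI\|\leq\rho$.
\item[(ii)] For all $n$, $A$ and $N_i$, the fundamental solutions of (\ref{sys}) with
noise $\xi^j$ converge to the one with driver $W$, uniformly on $[0,T]$ in probability.
\end{itemize}
\end{defn}
By variation of constants, (ii) implies the same convergence for the states $x$. A
driver in $\cG_T(c,\rho)$ also lies in $\cG_t(c,\rho)$ for $t\leq T$. There are two
main examples.

First, let $\xi$ be a stationary regular noise with covariance $R(t-s)$, and put
\begin{align*}
\hat R(s):=\int_0^\infty\expn^{-s\tau}R(\tau)\,d\tau,\qquad\re s>0 .
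\end{align*}
Plancherel's theorem gives
\begin{align}\label{nyquist}
\|Z-cI\|\leq\|\hat R-cI\|_\infty:=\sup_{\re s>0}\|\hat R(s)-cI\|
\qquad\text{for every }T .
\end{align}
For $q=1$, it therefore suffices that $\hat R$ takes its values in the disc with centre
$c$ and radius $\rho$. The Ornstein--Uhlenbeck noise with
$R(\tau)=\frac\beta2\expn^{-\beta|\tau|}I$ has $\hat R(s)=\frac{\beta}{2(s+\beta)}I$.
It lies in $\cG_T(\frac14,\frac14)$ for all $T$ and all $\beta>0$.

Secondly, let $W$ consist of independent fBms with Hurst index $H\in[1/2,1)$. Then
\begin{align}\label{fbmclass}
W\in\cG_T(0,HT^{2H-1}).
\end{align}
To see this, let $\xi^\varepsilon$ be the derivative of
$t\mapsto\int W(t+s)\varphi_\varepsilon(s)ds$, where
$\varphi_\varepsilon=\varepsilon^{-1}\varphi(\cdot/\varepsilon)$ and $\varphi$ is a
smooth probability density supported in $[0,1]$. Property (ii) is the continuity of Young
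equations in the driver if $H>1/2$ and the Wong--Zakai theorem if $H=1/2$, see
\cite{frizvictoir} and \cite[Section VI.7]{ikeda}. Each component of $\xi^\varepsilon$
is stationary. Its covariance $R^\varepsilon$ is the convolution of the nonnegative
measure $\frac12(|\tau|^{2H})''$ with an even probability density supported in
$[-\varepsilon,\varepsilon]$. This measure gives mass $2HL^{2H-1}$ to $[-L,L]$. Hence
\begin{align*}
\|Z^\varepsilon\|\leq\int_0^TR^\varepsilon(\tau)\,d\tau
=\frac12\int_{-T}^TR^\varepsilon(\tau)\,d\tau\leq H(T+\varepsilon)^{2H-1},
\end{align*}
which proves (i).

\paragraph{Gramians for coloured noise}
We fix $c$, $\rho$, a moment order $p\geq2$ and a free parameter $\lambda>0$, and set
\begin{align*}
\mu:=\lambda(\rho^2-c^2)\geq0,\qquad\theta:=p-1+\lambda c .
\end{align*}
For $X>0$ let $M_i(X):=\theta XN_i+N_i^TX$ and
\begin{align}\label{defL}
\cL(X):=A^TX+XA+\sum_{i=1}^q
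\Big(\mu\,N_i^TXN_i+\frac1\lambda\,M_i(X)^TX^{-1}M_i(X)\Big).
\end{align}
The \emph{Gramians} of (\ref{sys}) are matrices $P,Q>0$ with
\begin{align}\label{gram}
\cL(P^{-1})\leq-P^{-1}BB^TP^{-1},\qquad\cL(Q)\leq-C^TC .
\end{align}
Since $M_i$ is linear in $X$, a Schur complement turns (\ref{gram}) into LMIs for
$P^{-1}$ and $Q$. The map $\cL$ is positively homogeneous of degree one. So if
$\cL(X)<0$ for some $X>0$, then $Q=sX$ and $P=sX^{-1}$ are Gramians for large $s$.

Two transformations will be used repeatedly. Under a change of coordinates $x\mapsto Sx$
and $X\mapsto S^{-T}XS^{-1}$, the matrix $\cL(X)$ becomes $S^{-T}\cL(X)S^{-1}$.
Furthermore, for $\delta\in\R$, the process $\expn^{-\delta t}x(t)$ solves (\ref{sys})
with drift $A-\delta I$ and control $\expn^{-\delta t}u(t)$. This \emph{shift} replaces
$\cL(X)$ by $\cL(X)-2\delta X$. In particular, every system has Gramians after a
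sufficiently large shift.

\section{A circle criterion and energy bounds}\label{sec:energy}

The solution of (\ref{sys}) is an entire function of the noise. We evaluate it at a
complex Gaussian vector whose covariance decreases in time. The decrease produces a
negative term in the energy balance, and this term absorbs the correlation between state
and noise. The right covariance is a storage function for the deterministic operator
$Z$. It is supplied by the following version of the classical finite horizon bounded
real lemma.

\begin{lem}\label{lem:riccati}
Let $F:[0,T]\to\R^{q\times k}$ be continuous, let $R(t,s)=F(t)F(s)^T$, and suppose that
$\rho_0:=\|Z-cI\|<\rho$. Then there is a $C^1$ function $K:[0,T]\to\R^{k\times k}$ with
$K=K^T\geq0$ such that, for all $t\in[0,T]$, $h\in\C^k$ and $v\in\C^q$,
\begin{align}\label{kyp}
h^*\dot Kh+2\re h^*KF^Tv\leq\rho^2\|v\|^2-\|Fh-cv\|^2 .
\end{align}
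\end{lem}
\begin{proof}
As $Z$ is compact, $|c|\leq\rho_0$, so $\Delta:=\rho^2-c^2>0$. We solve
\begin{align*}
\dot K=-F^TF-\Delta^{-1}(K-cI)F^TF(K-cI),\qquad K(T)=0,
\end{align*}
backwards in time. Wherever $K$ exists we have $\dot K\leq0$ and thus $K\geq0$.
Moreover, the right side of (\ref{kyp}) minus the left side equals
$\Delta\|v-\Delta^{-1}F(K-cI)h\|^2$.

It remains to exclude a blow-up. Suppose that $K$ exists on $[t,T]$, and let
$h_0\in\R^k$. On $[t,T]$ solve $\dot h=F^Tv$, $h(t)=h_0$, with
$v=\Delta^{-1}F(K-cI)h$. Set $v=0$ on $[0,t)$. Then $Fh=Fh_0+Zv$ on $[t,T]$, and
(\ref{kyp}) holds with equality. Integration gives
\begin{align*}
h_0^TK(t)h_0&=\int_t^T\big(\|Fh-cv\|^2-\rho^2\|v\|^2\big)ds\\
&\leq\big(\|Fh_0\|_{L^2_T}+\rho_0\|v\|_{L^2_T}\big)^2-\rho^2\|v\|_{L^2_T}^2
\leq\frac{\rho^2}{\rho^2-\rho_0^2}\,\|Fh_0\|^2_{L^2_T}.
\end{align*}
This bound does not depend on $t$, so $K$ exists on $[0,T]$.
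\end{proof}

For a real symmetric $k\times k$ matrix $Y\geq0$, let $z_Y$ be a random vector in $\C^k$
with independent real and imaginary parts of laws $N(0,I+Y/2)$ and $N(0,Y/2)$. Thus
\begin{align*}
\E[z_Yz_Y^T]=I,\qquad\E[z_Yz_Y^*]=I+Y,
\end{align*}
and $g:=z_0$ is a real standard Gaussian vector. Let $\partial$ and $\bar\partial$ be the
Wirtinger gradients, and let $\phi:\C^k\to\C$ be smooth with derivatives of at most
exponential growth. Gaussian integration by parts (the Furutsu--Novikov formula
\cite{novikov}) and the Gaussian interpolation formula read
\begin{align}
\E[z_Y\phi(z_Y)]&=\E[\partial\phi(z_Y)]+(I+Y)\,\E[\bar\partial\phi(z_Y)],\label{ibp}\\
\frac{d}{dt}\E[\phi(z_{Y(t)})]&=\sum_{j,j'}\dot Y_{jj'}(t)\,
\E[\partial_j\bar\partial_{j'}\phi(z_{Y(t)})],\label{heat}
\end{align}
where $t\mapsto Y(t)$ is of class $C^1$. Both formulas allow degenerate covariances.

The next lemma is a complex form of Nelson's hypercontractive inequality \cite{nelson}.
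That inequality states that a real polynomial $f=\sum_jf_j$, with $f_j$ in the $j$th
Hermite chaos, satisfies $\|f(g)\|_p^2\leq\sum_j(p-1)^j\,\E[f_j(g)^2]$.

\begin{lem}\label{lem:nelson}
Let $f:\C^k\to\C^n$ be entire with $\|f(z)\|\leq L\expn^{L\|z\|}$ for some $L$. If
$Y\geq(p-2)I$, then $\|f(g)\|_p^2\leq\E\|f(z_Y)\|^2$.
\end{lem}
\begin{proof}
In law, $z_Y=z_{(p-2)I}+\zeta$ with an independent complex Gaussian vector $\zeta$ that
is invariant under multiplication by $\expn^{i\vartheta}$. The mean value property gives
$\E f(z+\zeta)=f(z)$. By Jensen's inequality, we may therefore assume $Y=(p-2)I$.

For $\alpha\in\R^k$ let $e_\alpha(z)=\exp(\alpha^Tz-\|\alpha\|^2/2)$ be the generating
function of the Hermite polynomials. Then
$\E[e_\alpha(z_Y)\overline{e_\beta(z_Y)}]=\exp((p-1)\alpha^T\beta)$. Comparing
coefficients, we obtain $\E\|f(z_Y)\|^2=\sum_j(p-1)^j\,\E\|f_j(g)\|^2$ for every
polynomial $f$. By Minkowski's inequality in $L^{p/2}$, the quantity $\|f(g)\|_p^2$ is at
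most the sum of the squared $L^p$-norms of the real and imaginary parts of the components
of $f(g)$. Nelson's inequality now gives the claim for polynomials. In general, Cauchy's
estimate bounds all Taylor polynomials of $f$ by $2L\expn^{2L\|z\|}$, and dominated
convergence completes the proof.
\end{proof}

We can now prove the bounded real lemma. As in the deterministic circle criterion
\cite{zames}, a disc is all that has to be known about the perturbation.

\begin{thm}\label{thm:circle}
Let $W\in\cG_T(c,\rho)$. Suppose that $X>0$ and $\gamma>0$ satisfy
\begin{align}\label{brl}
\cL(X)+C^TC+\gamma^{-2}XBB^TX\leq0 .
\end{align}
Then, for all $x_0\in\R^n$ and $u\in L^2_T$,
\begin{align}\label{diss}
\|X^{1/2}x(T)\|_p^2+\|y\|_{p,T}^2\leq x_0^TXx_0+\gamma^2\|u\|_{L^2_T}^2 .
\end{align}
\end{thm}
\begin{proof}
After the change of coordinates $S=X^{1/2}$ we have $X=I$.

\emph{Step 1: noise of finite rank.} Let $u$ be continuous, let $\xi(t)=F(t)g$ with a
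continuous $F$, and assume $\|Z-cI\|<\rho$. For $z\in\C^k$ let $x(t,z)$ solve
\begin{align*}
\dot x=Ax+Bu+\sum_{i=1}^q(Fz)_iN_ix,\qquad x(0)=x_0 .
\end{align*}
The state of (\ref{sys}) is $x(t,g)$. The function $x(t,\cdot)$ is entire. By Gronwall's
lemma and Cauchy's estimate, $x$, $\dot x$ and their $z$-derivatives grow at most
exponentially in $z$, uniformly in $t$. With $K$ from Lemma \ref{lem:riccati}, we define
\begin{align*}
Y(t):=(p-2)I+\lambda K(t),\qquad E(t):=\E\|x(t,z_{Y(t)})\|^2 .
\end{align*}
All functions below are evaluated at $(t,z)$ with $z=z_{Y(t)}$. For $l=1,\dots,n$ put
\begin{align*}
h_l:=\partial x_l\in\C^k,\qquad w_l:=Fh_l,\qquad
v_l:=\big((N_ix)_l\big)_{i=1}^q,\qquad\tilde v_l:=\big((N_i^Tx)_l\big)_{i=1}^q .
\end{align*}
Since $x$ is holomorphic in $z$, formula (\ref{heat}) yields
\begin{align*}
\dot E=2\re\E[x^*(Ax+Bu)]+2\re\sum_{i=1}^q\E[(Fz)_i\,x^*N_ix]
+\lambda\sum_{l=1}^n\E[h_l^*\dot Kh_l].
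\end{align*}
We have $\partial(x^*N_ix)=\sum_l\overline{(N_i^Tx)_l}\,h_l$ and
$\bar\partial(x^*N_ix)=\sum_l(N_ix)_l\,\bar h_l$. So (\ref{ibp}) gives
\begin{align*}
\sum_{i=1}^q\E[(Fz)_i\,x^*N_ix]
=\sum_{l=1}^n\E\big[\tilde v_l^*w_l+h_l^*(I+Y)F^Tv_l\big].
\end{align*}
Inserting $I+Y=(p-1)I+\lambda K$, we find
$\dot E=2\re\E[x^*(Ax+Bu)]+\sum_l\E[\mathcal T_l]$, where
\begin{align*}
\mathcal T_l:=2\re w_l^*\big(\tilde v_l+(p-1)v_l\big)
+\lambda\big(h_l^*\dot Kh_l+2\re h_l^*KF^Tv_l\big).
\end{align*}
We apply (\ref{kyp}) and then maximise over $w_l$:
\begin{align*}
\mathcal T_l&\leq2\re w_l^*\big(\tilde v_l+(p-1)v_l\big)
+\lambda\rho^2\|v_l\|^2-\lambda\|w_l-cv_l\|^2\\
&=\mu\|v_l\|^2+2\re w_l^*(\tilde v_l+\theta v_l)-\lambda\|w_l\|^2
\leq\mu\|v_l\|^2+\lambda^{-1}\|\tilde v_l+\theta v_l\|^2 .
\end{align*}
The derivatives $h_l$ have disappeared. Summed over $l$, the last expression equals
$\sum_i\big(\mu\|N_ix\|^2+\lambda^{-1}\|(\theta N_i+N_i^T)x\|^2\big)$. By (\ref{defL})
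and (\ref{brl}),
\begin{align*}
\dot E\leq\E\big[x^*\cL(I)x+2\re x^*Bu\big]\leq-\E\|Cx\|^2+\gamma^2\|u\|^2 .
\end{align*}
We integrate over $[0,T]$ and note that $E(0)=\|x_0\|^2$. Because $Y(t)\geq(p-2)I$,
Lemma \ref{lem:nelson} applies to $x(T,\cdot)$ and to each $Cx(t,\cdot)$. This proves
(\ref{diss}).

\emph{Step 2: regular noise.} Let $\xi$ be a regular noise with $\|Z-cI\|<\rho$. Its
piecewise linear interpolants on finer and finer grids have the form required in Step 1.
Their paths and their covariances converge uniformly, so they eventually satisfy the
same strict inequality. We also approximate $u$ in $L^2_T$ by continuous controls. The
solutions then converge pathwise, and Fatou's lemma gives (\ref{diss}).

\emph{Step 3: general drivers.} Let $\eta>0$. Choose $\rho'>\rho$ such that
$\lambda(\rho'^2-\rho^2)\sum_iN_i^TN_i\leq2\eta I$. Then (\ref{brl}) holds with $\rho'$
and $A-\eta I$ in place of $\rho$ and $A$. For large $j$ we have $\|Z^j-cI\|<\rho'$. By
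Step 2 and Fatou's lemma, (\ref{diss}) holds for $\expn^{-\eta t}x$, $\expn^{-\eta t}y$
and $\expn^{-\eta t}u$. Letting $\eta\to0$ finishes the proof.
\end{proof}

Taking $B=0$ or $C=0$ in Theorem \ref{thm:circle}, and using the shift for (i), we obtain
a stability criterion and two energy bounds.

\begin{kor}\label{cor:energy}
Let $W\in\cG_T(c,\rho)$ and $t\in[0,T]$, and let $P,Q$ denote Gramians.
\begin{itemize}
\item[(i)] If $X>0$, $\delta\in\R$, $\cL(X)\leq-2\delta X$ and $u=0$, then
$\|X^{1/2}x(t)\|_p\leq\expn^{-\delta t}\|X^{1/2}x_0\|$.
\item[(ii)] If $x_0=0$, then $\|P^{-1/2}x(t)\|_p\leq\|u\|_{L^2_T}$.
\item[(iii)] If $u=0$, then $\|y\|_{p,T}^2\leq x_0^TQx_0$.
\end{itemize}
\end{kor}
So the directions in which $P$ is small are hard to reach, and those in which $Q$ is
small are hard to observe. If $W\in\cG_T(c,\rho)$ for every $T$, then $\cL(X)<0$ implies
exponential stability of the $p$th moment.

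\begin{remark}
For $n=q=1$ and $\lambda=p/\rho$ we have $\cL(1)=2A+2p(c+\rho)N_1^2$. For the
Ornstein--Uhlenbeck noise above, the criterion thus reads $2A+pN_1^2<0$. This is the
exact stability threshold for every $p\geq2$ and every $\beta$, because
$\|x(t)\|_p^2=x_0^2\exp(2At+pN_1^2\,\E[W(t)^2])$ and $\E[W(t)^2]/t\to1$.
\end{remark}

For an individual system of higher dimension, we only claim that the criterion is
sufficient. However, it cannot be improved uniformly over all systems. Let $q=1$, and let
$\xi\neq0$ be a stationary regular noise. We denote by $\kappa(\xi)\in[0,\infty]$ the
smallest constant $\kappa$ such that the solutions of $\dot x=(A+\xi N)x$ satisfy
\begin{align}\label{growth}
\E\|x(t)\|^2\leq\exp\big(\kappa\|N\|^2t\big)\|x_0\|^2
\end{align}
for all $n$, all $A$ with $A+A^T\leq0$, all $N$, all $x_0$ and all $t\geq0$.

\begin{thm}\label{thm:optimal}
For every stationary scalar regular noise $\xi\neq0$,
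\begin{align*}
\kappa(\xi)=\inf_{a>0}\frac{\|a+\hat R\|_\infty^2}{a}.
\end{align*}
In particular, $2\|\hat R\|_\infty\leq\kappa(\xi)\leq4\|\hat R\|_\infty$, so
$\kappa(\xi)$ is finite if and only if $\hat R$ is bounded.
\end{thm}
\begin{proof}
\emph{Upper bound.} Let $a>0$ and suppose that $\rho:=\|a+\hat R\|_\infty$ is finite.
Since $\hat R(s)\to0$ as $s\to+\infty$, we have $\rho\geq a$. By (\ref{nyquist}), the
noise lies in $\cG_T(-a,\rho)$ for all $T$. With $p=2$ and $\lambda=1/a$ we get
$\theta=0$ and
\begin{align*}
\cL(I)=A+A^T+\Big(\frac{\rho^2}{a}-a\Big)N^TN+aNN^T\leq\frac{\rho^2}{a}\|N\|^2I .
\end{align*}
Corollary \ref{cor:energy} (i) yields $\kappa(\xi)\leq\rho^2/a$.

\emph{Lower bound.} Suppose that (\ref{growth}) holds with $\kappa<\infty$. It then also
holds for complex systems, since these are real systems of twice the dimension. Fix $t>0$
and set
\begin{align*}
\hat R_t(s):=\int_0^t\Big(1-\frac\tau t\Big)R(\tau)\expn^{-s\tau}d\tau .
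\end{align*}
For $\omega_1,\dots,\omega_k\in\R$, unit vectors $\alpha,\beta\in\C^k$ and
$\varepsilon>0$, consider
\begin{align*}
A=\diag(0,-i\omega_1,\dots,-i\omega_k),\qquad
N=\varepsilon\begin{bmatrix}0&\beta^*\\ \alpha&0\end{bmatrix},\qquad
x_0=\begin{bmatrix}1\\0\end{bmatrix}.
\end{align*}
Here $\|N\|=\varepsilon$. By Picard iteration, the first component of $x(t)$ is
\begin{align*}
1+\varepsilon^2\sum_j\bar\beta_j\alpha_j\int_0^t\!\!\int_0^{t_1}
\expn^{-i\omega_j(t_1-t_2)}\xi(t_1)\xi(t_2)\,dt_2\,dt_1+O(\varepsilon^4),
\end{align*}
and the other components are
$\varepsilon\alpha_j\int_0^t\expn^{-i\omega_j(t-s)}\xi(s)ds+O(\varepsilon^3)$. The
remainders are of the stated order in $L^2(\Omega)$, because $\int_0^t|\xi|\,ds$ has all
exponential moments. With $\zeta_j:=\hat R_t(i\omega_j)$, it follows that
\begin{align*}
\E\|x(t)\|^2=1+2\varepsilon^2t\,\re\sum_j\big(|\alpha_j|^2+\bar\beta_j\alpha_j\big)\zeta_j
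+O(\varepsilon^4).
\end{align*}
We compare this with (\ref{growth}) as $\varepsilon\to0$ and maximise over $\beta$. This
gives
\begin{align*}
2\sum_j|\alpha_j|^2\re\zeta_j+2\Big(\sum_j|\alpha_j|^2|\zeta_j|^2\Big)^{1/2}\leq\kappa .
\end{align*}
Let $\mathcal K\subset\R^2$ be the closed convex hull of the points
$(\re\hat R_t(i\omega),|\hat R_t(i\omega)|^2)$, $\omega\in\R$. It is compact. The last
inequality says that $\inf_{a>0}(a+2b_1+b_2/a)=2b_1+2\sqrt{b_2}\leq\kappa$ for all
$(b_1,b_2)\in\mathcal K$. The function $a+2b_1+b_2/a$ is convex in $a$ and affine in
$(b_1,b_2)$. By the minimax theorem \cite{sion}, the infimum over $a$ and the maximum
over $\mathcal K$ commute. Hence there is an $a_t>0$ with
\begin{align*}
|a_t+\hat R_t(s)|^2\leq(\kappa+1/t)\,a_t
\end{align*}
on the imaginary axis. As $\hat R_t$ is bounded and analytic in the right half-plane, the
inequality extends to $\re s>0$. Letting $s\to+\infty$ shows $a_t\leq\kappa+1/t$. So
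$a_t\to a\geq0$ along some sequence $t\to\infty$. Since $\hat R_t(s)\to\hat R(s)$, we
obtain $|a+\hat R(s)|^2\leq\kappa a$ for $\re s>0$. Finally, $a=0$ would force $R=0$.
This proves the formula.

The two-sided estimate follows from
$a^2+\|\hat R\|_\infty^2\leq\|a+\hat R\|_\infty^2\leq(a+\|\hat R\|_\infty)^2$. The first
inequality uses $\re\hat R\geq0$, which holds because $R$ is a positive definite
function.
\end{proof}

\begin{remark}
If $R\geq0$ is integrable, then $\kappa(\xi)=2\int_\R R(\tau)d\tau$. This is the growth
constant of a scalar Stratonovich equation with white noise of intensity $\int_\R R$.
On the other hand, a bounded spectral density does not make $\kappa(\xi)$ finite. The
band-limited noise with $R(\tau)=\sin(\tau)/\tau$ has $\hat R(s)=\arctan(1/s)$, which is
unbounded near $s=\pm i$.
\end{remark}

\section{Balanced truncation}\label{sec:bt}

Let $P$ and $Q$ satisfy (\ref{gram}). The HSVs $\sigma_1\geq\dots\geq\sigma_n>0$ are the
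square roots of the eigenvalues of $PQ$. As usual \cite{moore}, there is an invertible
$S$ with
\begin{align*}
SPS^T=S^{-T}QS^{-1}=\Sigma:=\diag(\sigma_1,\dots,\sigma_n).
\end{align*}
The change of coordinates $x\mapsto Sx$ leaves the output and the number
$x_0^TP^{-1}x_0$ unchanged. From now on we assume that it has been carried out, so that
$P=Q=\Sigma$. For $1\leq r<n$ we partition
\begin{align*}
A=\smat{A_{11}&A_{12}\\A_{21}&A_{22}},\quad
N_i=\smat{N_{i,11}&N_{i,12}\\N_{i,21}&N_{i,22}},\quad
B=\smat{B_1\\B_2},\quad C=\smat{C_1&C_2},\quad
\Sigma=\smat{\Sigma_1&\\&\Sigma_2},\quad x_0=\smat{x_{0,1}\\x_{0,2}},
\end{align*}
with $A_{11}\in\R^{r\times r}$. The ROM has the same driver as (\ref{sys}) and reads
\begin{align}\label{rom}
dx_r=[A_{11}x_r+B_1u]\,dt+\sum_{i=1}^qN_{i,11}x_r\circ dW_i,\quad x_r(0)=x_{0,1},\qquad
y_r=C_1x_r .
\end{align}
No correction of the drift is made. The analysis of (\ref{rom}) rests on the fact that
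$\cL$ can only decrease under orthogonal projection.

\begin{lem}\label{lem:proj}
Let $X>0$ and let $V$ have full column rank. Set $X'=V^TXV$, $U=(X')^{-1}V^TX$ and
\begin{align*}
A'=UAV,\qquad N_i'=UN_iV,\qquad B'=UB,\qquad C'=CV .
\end{align*}
Let $\cL'$ be given by (\ref{defL}) with $A'$ and $N_i'$. Then $\cL'(X')\leq V^T\cL(X)V$.
If $X$ satisfies (\ref{brl}), then $X'$ satisfies (\ref{brl}) for the projected system,
with the same $\gamma$.
\end{lem}
\begin{proof}
From $X'U=V^TX$ we get
\begin{align*}
X'A'=V^TXAV,\qquad X'N_i'=V^TXN_iV,\qquad M_i'(X')=V^TM_i(X)V,\qquad X'B'=V^TXB .
\end{align*}
Moreover, $V(X')^{-1}V^T\leq X^{-1}$. For any matrix $M$, this implies
\begin{align*}
(V^TMV)^T(X')^{-1}(V^TMV)\leq V^TM^TX^{-1}MV .
\end{align*}
We apply this with $M=XN_i$ and $M=M_i(X)$. As $\mu\geq0$, the first claim follows. The
second follows by multiplying (\ref{brl}) with $V^T$ and $V$.
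\end{proof}

For $V=\smat{I_r\\0}$ and $X=\Sigma^{\pm1}$ we have $U=V^T$, so the projected system is
(\ref{rom}). This has two consequences.

\begin{kor}\label{cor:rom}
The ROM (\ref{rom}) has the Gramians $P=Q=\Sigma_1$. If $\cL(\Sigma)\leq-2\delta\Sigma$
and $W\in\cG_T(c,\rho)$, then for $u=0$ and $t\leq T$,
\begin{align*}
\|\Sigma_1^{1/2}x_r(t)\|_p\leq\expn^{-\delta t}\|\Sigma_1^{1/2}x_r(0)\| .
\end{align*}
\end{kor}
Thus a strict inequality for $Q$ in (\ref{gram}) certifies the same positive decay rate
for the system and for all of its truncations.

\section{Error bound for balanced truncation}\label{sec:error}

We compare $x$ and $x_r$ through their difference and their sum, and we remove one HSV at
a time. This scheme is used for time-varying systems in \cite{sandberg}, for It\^o
equations in \cite{bdc} and for bilinear systems in \cite{redmann}. Here we express it as
a projection, so that Lemma \ref{lem:proj} and Theorem \ref{thm:circle} apply.

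\begin{thm}\label{thm:error}
Let $W\in\cG_T(c,\rho)$ and $p\geq2$, and let $P,Q>0$ satisfy (\ref{gram}). Then the
outputs of (\ref{sys}) and (\ref{rom}) satisfy
\begin{align*}
\|y-y_r\|_{p,T}\leq2(\tilde\sigma_1+\dots+\tilde\sigma_\nu)
\Big(x_0^TP^{-1}x_0+\|u\|_{L^2_T}^2\Big)^{1/2},
\end{align*}
where $\tilde\sigma_1,\dots,\tilde\sigma_\nu$ are the distinct values among
$\sigma_{r+1},\dots,\sigma_n$.
\end{thm}
\begin{proof}
Assume first that $\Sigma_2=\sigma I$. We introduce a system of order $2n$ and a weight by
\begin{align*}
\mathbf A=\smat{A&0\\0&A},\quad\mathbf N_i=\smat{N_i&0\\0&N_i},\quad
\mathbf B=\smat{0\\2B},\quad\mathbf C=\smat{C&0},\quad
\mathbf X=\smat{\Sigma&0\\0&\sigma^2\Sigma^{-1}}.
\end{align*}
For this system and $\gamma=2\sigma$, the left side of (\ref{brl}) is block diagonal with
the blocks
\begin{align*}
\cL(\Sigma)+C^TC\qquad\text{and}\qquad
\sigma^2\big(\cL(\Sigma^{-1})+\Sigma^{-1}BB^T\Sigma^{-1}\big).
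\end{align*}
Both are negative semidefinite by (\ref{gram}).

Define the injective map $V:\R^n\times\R^r\to\R^n\times\R^n$ by
\begin{align*}
V(x,x_r)=(x-\tilde x,\;x+\tilde x),\qquad\tilde x:=\smat{x_r\\0}.
\end{align*}
We partition $a,b\in\R^n$ like $x_0$. The range of $V$ consists of the pairs $(a,b)$ with
$a_2=b_2$. The weight $\mathbf X$ equals $\sigma I$ on both $a_2$ and $b_2$. Therefore
the $\mathbf X$-orthogonal complement of the range consists of the pairs with $a_1=b_1=0$
and $a_2=-b_2$. The map $U$ of Lemma \ref{lem:proj} is the left inverse of $V$ that
vanishes on this complement, that is,
\begin{align*}
U(a,b)=\Big(\frac{a+b}2,\;\frac{b_1-a_1}2\Big).
\end{align*}
It follows that
\begin{align*}
U\mathbf AV=\smat{A&0\\0&A_{11}},\quad U\mathbf N_iV=\smat{N_i&0\\0&N_{i,11}},\quad
U\mathbf B=\smat{B\\B_1},\quad\mathbf CV=\smat{C&-C_1}.
\end{align*}
This is the system with state $(x,x_r)$ and output $y-y_r$. By Lemma \ref{lem:proj}, it
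satisfies (\ref{brl}) with $X'=V^T\mathbf XV$ and $\gamma=2\sigma$. For its initial state
$e_0=(x_0,x_{0,1})$ we have
\begin{align*}
e_0^TX'e_0=4\sigma^2x_{0,1}^T\Sigma_1^{-1}x_{0,1}+2\sigma\|x_{0,2}\|^2
\leq4\sigma^2x_0^T\Sigma^{-1}x_0 .
\end{align*}
Theorem \ref{thm:circle} now gives
\begin{align}\label{onestep}
\|y-y_r\|_{p,T}^2\leq4\sigma^2\Big(x_0^T\Sigma^{-1}x_0+\|u\|_{L^2_T}^2\Big).
\end{align}

In the general case we truncate in $\nu$ steps, each time discarding the states that
belong to the smallest remaining HSV. By Corollary \ref{cor:rom}, every intermediate
model is balanced, so (\ref{onestep}) applies at every step. The term
$x_0^T\Sigma^{-1}x_0$ does not increase under truncation. The triangle inequality for
$\|\cdot\|_{p,T}$ completes the proof.
\end{proof}

For a stationary noise with bounded $\hat R$, the Gramians and the bound do not depend on
$T$. The factor $2$ is sharp, as it is already attained for $N_i=0$ and $x_0=0$ in the
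limit $T\to\infty$. For fBm we combine Theorem \ref{thm:error} with (\ref{fbmclass}) and
the shift, which commutes with truncation.

\begin{kor}\label{cor:fbm}
Let $W_1,\dots,W_q$ be independent fBms with $H\in[1/2,1)$, and put $c=0$ and
$\rho=HT^{2H-1}$. Let $\delta\geq0$, and let $P,Q>0$ satisfy (\ref{gram}) with
$A-\delta I$ in place of $A$. Such Gramians exist for every system if $\delta$ is large
enough. Then BT based on $P$ and $Q$ satisfies
\begin{align*}
\|y-y_r\|_{p,T}\leq2\expn^{\delta T}(\sigma_{r+1}+\dots+\sigma_n)
\Big(x_0^TP^{-1}x_0+\|u\|_{L^2_T}^2\Big)^{1/2}.
\end{align*}
\end{kor}
For $H=1/2$, the radius $\rho=1/2$ is independent of $T$. With these Gramians, plain
truncation of a Stratonovich equation therefore avoids the loss of stability observed in
\cite{jamshidi}.

\begin{remark}
The bound can be uniform in the spatial discretisation. Let $D=-A$ be symmetric with
eigenvalues $0<a_1\leq\dots\leq a_n$, and let $B,C\neq0$. Suppose that
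$\sum_i\|D^{\pm1/2}N_iD^{\mp1/2}\|^2\leq b^2$ for both choices of sign. Take $c=0$ and
$\lambda=p/\rho$. For $X=D^{\pm1}$, the sum in (\ref{defL}) is at most $2p\rho b^2X$. If
$2p\rho b^2\leq a_1$, then $\cL(D^{-1})\leq-I$ and $\cL(D)\leq-D^2$. Hence
$P=\|B\|^2D^{-1}$ and $Q=\|C\|^2D^{-1}$ are Gramians, and $\sigma_k=\|B\|\|C\|/a_k$. When
$a_k$ grows like $k^2$, as for the heat equation on an interval, even this simple choice
gives an error of order $1/r$, independently of $n$.
\end{remark}

It remains to discuss $H<1/2$. For $q=1$, equation (\ref{sys}) is defined for every
continuous driver as the limit along smooth approximations \cite{sussmann}, and the
usual chain rule holds. The next result shows that Corollary \ref{cor:fbm} does not
extend to this range, even with a larger constant.

\begin{prop}\label{prop:rough}
Let $W$ be a scalar fBm with $H<1/2$, and let $T,p,c,\rho,\lambda$ be arbitrary. There is
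a family of systems of order $3$ with common Gramians, initial state and control, for
which the errors $\|y-y_2\|_{p,T}$ of BT are unbounded.
\end{prop}
\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis. For $\Lambda\geq a>0$ take
\begin{align*}
A=\diag(-a,-\Lambda,-a),\qquad N_1=e_2e_1^T+e_3e_2^T,\qquad B=e_1,\qquad C=e_3^T .
\end{align*}
For a fixed diagonal $X>0$ we have $A^TX+XA\leq-2aX$, and the other terms of $\cL(X)$ do
not depend on $a$ or $\Lambda$. So we can fix $a$ such that $P=Q=\diag(2,1,2)$ are
Gramians for all $\Lambda\geq a$. BT to order $2$ removes the second state, and the
reduced output vanishes for $x_0=e_1$ and $u\equiv a$.

For the same data, the full state satisfies $x_1\equiv1$ and $dx_2=-\Lambda x_2\,dt+dW$.
Thus $dx_3=-ax_3\,dt+d(x_2^2/2)+\Lambda x_2^2\,dt$, which gives
\begin{align}\label{x3}
y(t)=\frac12x_2(t)^2+\Big(\Lambda-\frac a2\Big)\int_0^t\expn^{-a(t-s)}x_2(s)^2\,ds .
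\end{align}
We integrate by parts in the formula for $x_2$ and use that $W$ is self-similar with
stationary increments. This shows that $\Lambda^Hx_2(s)$ has the law of
$\expn^{-\tau}W(\tau)+\int_0^\tau\expn^{-s'}W(s')ds'$ with $\tau=\Lambda s$. The variance
of this variable tends to $H\Gamma(2H)>0$ as $\tau\to\infty$. By (\ref{x3}), there is a
constant $c_0>0$ with $\E[y(t)]\geq c_0\Lambda^{1-2H}$ for all $t\in[T/2,T]$ and all large
$\Lambda$. This tends to infinity with $\Lambda$.
\end{proof}

\section{Conclusions}

We have shown that the moments of a linear system with coloured Gaussian multiplicative
noise are controlled by a single LMI. The only information needed about the noise is a
disc bound for its causal covariance operator. For stationary scalar noise, this
criterion gives the exact worst-case mean square growth constant. The associated Gramians
lead to a version of BT that preserves stability and has the classical error bound. This
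provides algebraic Gramians and an a priori error bound for fBm with $H\in[1/2,1)$. For
$H<1/2$, a strongly damped state can have an arbitrarily large effect on the output, so
different Gramians are needed. Our proofs do not cover non-Gaussian noise or controls
that depend on the noise, apart from linear feedback included in $A$.

\begin{thebibliography}{99}
\small
\bibitem{ako} L.~Arnold, W.~Kliemann, and E.~Oeljeklaus. Lyapunov exponents of linear
stochastic systems. In \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186. Springer,
1986.
\bibitem{bamieh} B.~Bamieh and M.~Filo. An input-output approach to structured stochastic
uncertainty. arXiv:1806.07473, 2018.
\bibitem{bdc} P.~Benner, T.~Damm, and Y.~R. Rodriguez~Cruz. Dual pairs of generalized
Lyapunov inequalities and balanced truncation of stochastic linear systems. \emph{IEEE
Trans. Automat. Control}, 62, 2017.
\bibitem{blankenship} G.~Blankenship. Stability of linear differential equations with
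random coefficients. \emph{IEEE Trans. Automat. Control}, 22:834--838, 1977.
\bibitem{blass} T.~Blass and L.~A. Romero. Stability of ordinary differential equations
with colored noise forcing. arXiv:1301.2085, 2013.
\bibitem{dammbenner} T.~Damm and P.~Benner. Balanced truncation for stochastic linear
systems with guaranteed error bound. In \emph{Proc. MTNS}, 2014.
\bibitem{duc} L.~H. Duc, M.~J. Garrido-Atienza, A.~Neuenkirch, and B.~Schmalfu{\ss}.
Exponential stability of stochastic evolution equations driven by small fractional
Brownian motion with Hurst parameter in $(1/2,1)$. arXiv:1705.01573, 2017.
\bibitem{duchongcong} L.~H. Duc, P.~T. Hong, and N.~D. Cong. Stability criteria for rough
systems. arXiv:2410.07842, 2024.
\bibitem{enns} D.~F. Enns. Model reduction with balanced realizations: an error bound and
a frequency weighted generalization. In \emph{Proc. 23rd IEEE Conf. Decision and
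Control}, 1984.
\bibitem{frizvictoir} P.~K. Friz and N.~B. Victoir. \emph{Multidimensional Stochastic
Processes as Rough Paths}. Cambridge University Press, 2010.
\bibitem{glover} K.~Glover. All optimal Hankel-norm approximations of linear
multivariable systems and their $L^\infty$-error bounds. \emph{Internat. J. Control}, 39,
1984.
\bibitem{hinrichsen} D.~Hinrichsen and A.~J. Pritchard. Stochastic $H^\infty$. \emph{SIAM
J. Control Optim.}, 36, 1998.
\bibitem{ikeda} N.~Ikeda and S.~Watanabe. \emph{Stochastic Differential Equations and
Diffusion Processes}. North-Holland, second edition, 1989.
\bibitem{infante} E.~F. Infante. On the stability of some linear nonautonomous random
systems. \emph{J. Appl. Mech.}, 35, 1968.
\bibitem{jamshidi} N.~Jamshidi and M.~Redmann. (Empirical) Gramian-based dimension
reduction for stochastic differential equations driven by fractional Brownian motion.
arXiv:2307.04614, 2023.
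\bibitem{martin} D.~N. Martin. \emph{Stability criteria for systems with colored
multiplicative noise}. PhD thesis, MIT, 1974.
\bibitem{moore} B.~C. Moore. Principal component analysis in linear systems:
controllability, observability, and model reduction. \emph{IEEE Trans. Automat. Control},
26, 1981.
\bibitem{nelson} E.~Nelson. The free Markoff field. \emph{J. Funct. Anal.}, 12, 1973.
\bibitem{novikov} E.~A. Novikov. Functionals and the random-force method in turbulence
theory. \emph{Soviet Physics JETP}, 20, 1965.
\bibitem{redmann} M.~Redmann. Type II balanced truncation for deterministic bilinear
control systems. \emph{SIAM J. Control Optim.}, 56, 2018.
\bibitem{riedel} M.~Redmann and S.~Riedel. Exact dimension reduction for rough
differential equations. arXiv:2306.17579, 2023.
\bibitem{sandberg} H.~Sandberg and A.~Rantzer. Balanced truncation of linear time-varying
systems. \emph{IEEE Trans. Automat. Control}, 49, 2004.
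\bibitem{sion} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.}, 8, 1958.
\bibitem{sussmann} H.~J. Sussmann. On the gap between deterministic and stochastic
ordinary differential equations. \emph{Ann. Probab.}, 6, 1978.
\bibitem{willems} J.~L. Willems. Stability criteria for stochastic systems with colored
multiplicative noise. \emph{Acta Mechanica}, 23, 1975.
\bibitem{zames} G.~Zames. On the input-output stability of time-varying nonlinear
feedback systems, parts I and II. \emph{IEEE Trans. Automat. Control}, 11, 1966.
\end{thebibliography}

\end{document}
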